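\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\z}{{\bf z}}
\newcommand{\h}{{\bf h}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
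\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\eop}{$\;\;\;\;\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf On vertex algebras generated by\\[4pt]
multi-variable vertex operators with non-integral powers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Li proved that mutually local multi-variable vertex operators with integral powers on a vector space $W$ generate a vertex algebra with $W$ as a module. This theorem is extended to non-integral powers, including those of Kapustin and Orlov, under a hypothesis on only three operators at a time. The groups of exponents for which this extension holds are determined. Furthermore, it is proved that in the setting of Kapustin and Orlov three cannot be replaced by two. This answers Rosellen's questions on multiple locality and Dong's lemma in the negative.
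\end{abstract}

\section{Introduction}

A basic way to construct vertex algebras is to generate them from operators. By [Li1], pairwise local vertex operators on a vector space $W$ generate a vertex algebra for which $W$ is a module. The main theorem of [Li2] (Theorem 4.18) is the same statement for vertex operators in $n$ variables with integral powers.

The fields of a non-chiral conformal field theory involve non-integral powers. Kapustin and Orlov [KO] introduced vertex algebras in two variables $\x=(x,\bar x)$ with exponents in
$$\Gamma_{KO}=\{(h,\bar h)\in\mathbb R^2\;|\;h-\bar h\in\Z\}.$$
In these algebras, also called OPE-algebras, locality takes the form
\begin{equation}\label{eko}
a(\x)b(\y)=\sum_h(\x-\y)^hc_h(\x,\y),\qquad
b(\y)a(\x)=\sum_h\epsilon(h)(\y-\x)^hc_h(\x,\y),
\end{equation}
where the sums are finite, $\epsilon(h)$ is a sign and each $c_h(\x,\y)w$ is lower truncated. As noted in [Li2], the case of integral powers is the case $n=2$ of that paper. In general the sums have no common denominator, and the usual proof of the generation theorem breaks down.

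The closest earlier work is that of Rosellen ([R1], [R2]). He defined the products of two local fields. He proved Dong's lemma, which says that these products are local with the other fields, and an existence theorem for {\em multiply local} sets. Multiple locality is the analogue of (\ref{eko}) for products of every length. He verified it when the sums (\ref{eko}) have one term, and he left open whether pairwise locality implies multiple locality, or Dong's lemma ([R1], Section 1.5). Borcherds' generation theorem ([B], Theorem 7.9) likewise assumes a condition on products of every length. Other classes of singularities, which we do not consider, are studied in [Ni], [BV] and [M].

In this paper we take any $n$ and a group of exponents $\Z^n\subset\Gamma\subset\C^n$. We call $\Gamma$ {\em small} if none of its elements has exactly one non-integral coordinate. Both $\Z^n$ and $\Gamma_{KO}$ are small. We call a set of vertex operators {\em $3$-local} if the analogue of (\ref{eko}) holds for products of at most three of its elements. Our main result (Theorems \ref{tthree} and \ref{tmain}) is that {\em for small $\Gamma$, every $3$-local set of vertex operators on $W$ is multiply local and generates a vertex algebra with $W$ as a module}. For $\Gamma=\Z^n$ every pairwise local set is $3$-local, so this contains Li's theorem. For $\Gamma_{KO}$ it reduces Rosellen's hypothesis to products of length at most three.

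We also prove that the result is sharp in two respects. First, {\em it fails for every $\Gamma$ which is not small} (Theorem \ref{tsmall}). Second, {\em for $\Gamma_{KO}$ there is a pairwise local set $\{a_1,a_2,a_3\}$ such that one of the products of $a_1$ and $a_2$ is not local with $a_3$} (Theorem \ref{tcounter}). Thus both of Rosellen's questions have negative answers, and three is the exact number. Our example does not lie in an OPE-algebra, and we do not decide whether the set of all fields of an OPE-algebra must be multiply local.

For the main result we separate one coordinate from the others. This is in the spirit of the decomposition of non-chiral fields into chiral exchange fields (cf.\ [Re]). For the counterexample we solve a Cousin problem on an infinite covering space. Here we use Hirzebruch's Kummer coverings [H] and infinite trees of compact curves, which are familiar from [No] and [BK].

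The paper is arranged as follows. Section 2 contains the formal calculus. In Section 3 we prove the generation theorem, and in Section 4 we show that smallness is necessary. Section 5 gives the counterexample to Dong's lemma.

\section{Formal calculus and joint locality}

In this section we define joint locality and record two consequences of smallness.

Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. We fix a subgroup $\Gamma$ of $\C^n$ containing $\Z^n$, together with a homomorphism $\epsilon:\Gamma\to\{\pm1\}$ such that $\epsilon(e_k)=-1$ for all $k$. For $\Gamma_{KO}$ we take $\epsilon(h,\bar h)=(-1)^{h-\bar h}$. We extend $\epsilon$ to a homomorphism $\C^n\to\C^\times$. Exponents are {\em congruent} if their difference is integral.

Bold letters $\x,\y,\z,\x_1,\x_2,\dots$ denote $n$-tuples of formal variables. For a vector space $U$ and a finite set of indices $I$, let $U\la\x_I\ra$ be the span of the products of an element of $U[[\x_i\;|\;i\in I]]$ with a monomial having complex exponents. We expand $(\x-\y)^h$ in nonnegative integral powers of $\y$. For an ordering $\sigma$ of the indices and for $i<j$, set
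$$\iota_\sigma(\x_i-\x_j)^h=
\begin{cases}(\x_i-\x_j)^h&\mbox{if $i$ precedes $j$,}\\
\epsilon(h)(\x_j-\x_i)^h&\mbox{otherwise.}\end{cases}$$
For an ordered partition $\tau=(I_1,\dots,I_s)$ of the indices, set
$$U\la\x\ra_\tau=U\la\x_{I_1}\ra\cdots\la\x_{I_s}\ra.$$
A {\em $\tau$-array} is a family $\h=(h_{ij})$ in $\C^n$, indexed by the pairs $i<j$ lying in a common part. We write $\phi^\h=\prod(\x_i-\x_j)^{h_{ij}}$.

The following extends results of [KO] and [R2]:

\begin{lem}\label{lind}
Let $\sigma$ be an ordering which refines $\tau$. Suppose that $\sum_\h\iota_\sigma(\phi^\h)G_\h=0$, where $G_\h\in U\la\x\ra_\tau$ and $\h$ runs over finitely many pairwise incongruent $\tau$-arrays. Then all $G_\h$ vanish.
\end{lem}

\pf Apply a linear functional on $U$ and fix the total degree in each part. This reduces us to the case where each $G_\h$ is a finite linear combination of monomials. The series then converge on an open set. In logarithmic coordinates the $G_\h$ are entire functions. The $\phi^\h$ are multivalued, with pairwise distinct monodromy characters around the hyperplanes $\log x_{ik}=\log x_{jk}$. Distinct characters are linearly independent, so each term vanishes. \eop

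Terms with congruent arrays can be collected, by lowering the exponents and moving polynomial factors into $G_\h$. Hence any finite relation $\sum\iota_\sigma(\phi^\h)G_\h=0$ holds separately in each congruence class, and it holds for every ordering which refines $\tau$.

\begin{de}{\em (cf.\ [KO], [R2])
Let $VO_\Gamma(W)$ consist of the elements of $\Hom(W,W\la\x\ra)$ with exponents in $\Gamma$. We call them {\em $\Gamma$-vertex operators}. A sequence $a_1,\dots,a_r$ in $VO_\Gamma(W)$ is {\em jointly local} if there are finitely many arrays $\h=(h_{ij})_{i<j}$ in $\Gamma$ and series $c_\h\in\Hom(W,W\la\x_1,\dots,\x_r\ra)$ with exponents in $\Gamma$ such that
\begin{equation}\label{ejoint}
a_{\sigma(1)}(\x_{\sigma(1)})\cdots a_{\sigma(r)}(\x_{\sigma(r)})
=\sum_\h\iota_\sigma(\phi^\h)\,c_\h
\end{equation}
for all $\sigma$. A set is {\em $r$-local} if every sequence in it of length at most $r$, repetitions allowed, is jointly local. It is {\em local} if it is $2$-local, and {\em multiply local} if it is $r$-local for all $r$.}
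\end{de}

The expansion (\ref{ejoint}) is {\em reduced} if for each pair $i<j$ the distinct values of $h_{ij}$ are incongruent. This can always be arranged.

\begin{rem}\label{rint}{\em
For $\Gamma=\Z^n$ locality is that of [Li2], and a local set is multiply local. Indeed, for large $l$ the product of the left-hand side of (\ref{ejoint}) with $\prod_{i<j}\prod_k(x_{ik}-x_{jk})^l$ is independent of $\sigma$. It is therefore lower truncated in every variable on each vector.}
\end{rem}

For a fixed coordinate $k$ we write $\x_i=(u_i,v_i)$, where $u_i=x_{ik}$ and $v_i$ collects the other coordinates. Accordingly $\phi^\h=\phi^\h(u)\phi^\h(v)$. Smallness will be used through the following observation:
\begin{itemize}
\item[$(*)$] If $\Gamma$ is small, incongruent arrays in $\Gamma$ stay incongruent when the $k$th coordinate is deleted. So Lemma \ref{lind} applies to the factors $\phi^\h(v)$ alone, with the variables $u$ absorbed in $U$.
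\end{itemize}
Let $\Sigma_k(a,w)$ be the union of the sets $g+\N$, where $g$ runs over the exponents of $u$ in $a(\x)w$. It is a finite union of such sets.

\begin{lem}\label{lstrict}
Let $\Gamma$ be small and let (\ref{ejoint}) be a reduced expansion.

(a) The exponents of $u_i$ in $c_\h w$ lie in $\Sigma_k(a_i,w)$.

(b) If $(a_1,a_2)$ has a reduced expansion with set of exponents $H$, then $(a_1,\dots,a_r)$ has a reduced expansion with all $h_{12}$ in $H$.
\end{lem}

\pf (a) Otherwise there is an exponent $m\notin\Sigma_k(a_i,w)$ of $u_i$ in some $c_\h w$ such that none of $m-1,m-2,\dots$ occurs in any $c_\h w$. Let $c_{\h,m}$ be the coefficient of $u_i^m$ in $c_\h w$. For $\sigma$ ending with $i$, the coefficient of $u_i^m$ in (\ref{ejoint}) gives
$$\sum_\h\iota_\sigma\phi^\h(v)\,\bigl(\iota_\sigma\phi^\h(u)|_{u_i=0}\;c_{\h,m}\bigr)=0.$$
By $(*)$ all $c_{\h,m}$ vanish, a contradiction.

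(b) Write $a_1(\x_1)a_2(\x_2)=\sum_{h\in H}(\x_1-\x_2)^hb_h$. Let $\phi_0^\h$ be $\phi^\h$ without the factor indexed by $(1,2)$. Apply Lemma \ref{lind} to the partition $(\{1,2\},\{3\},\dots,\{r\})$. The terms of (\ref{ejoint}) with $h_{12}\notin H+\Z^n$ add up to zero, so they vanish. For $h\in H$ we may assume that the value of $h_{12}$ congruent to $h$ is $h-l$ with $l\in\N^n$. Then
$$(\x_1-\x_2)^l\,b_h\,a_3(\x_3)\cdots a_r(\x_r)w
=\sum_{\h:\;h_{12}=h-l}\iota_{\rm id}(\phi_0^\h)\,c_\h w.$$
Suppose that $l_k>0$ and put $u_1=u_2$. By $(*)$ each $c_\h w$ in the sum vanishes at $u_1=u_2$. Split $c_\h w$ according to the congruence classes of its exponents. These classes are determined by the exponents of $v$, so every piece vanishes at $u_1=u_2$. Each piece is a monomial times a power series, hence it is divisible by $u_1-u_2$. Thus $l$ can be replaced by $l-e_k$, and the assertion follows by induction. \eop

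\section{Vertex algebras of $\Gamma$-vertex operators}

In this section we first prove that for small $\Gamma$ products of length three control all longer products. We then deduce the generation theorem.

\begin{thm}\label{tthree}
If $\Gamma$ is small, every $3$-local subset of $VO_\Gamma(W)$ is multiply local.
\end{thm}

\pf Let $r\ge4$ and suppose that all proper subsequences of $a_1,\dots,a_r$ are jointly local. It suffices to show that the whole sequence is. Fix $w\in W$ and let $F_\sigma$ be the left-hand side of (\ref{ejoint}) applied to $w$. For an ordered partition $\tau=(I_1,\dots,I_s)$ with $s\ge2$, reduced expansions for the parts give
\begin{equation}\label{eface}
F_\sigma=\sum_\h\iota_\sigma(\phi^\h)G_\h,\qquad
G_\h=c^{I_1}_\h\cdots c^{I_s}_\h w\in W\la\x\ra_\tau,
\end{equation}
for every $\sigma$ refining $\tau$. Fix a coordinate $k$.

{\em Step 1. If the $u$-degree in each part is prescribed, only finitely many monomials in $u$ occur in $G_\h$.}

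For a part with one element there is nothing to prove. Let $|I_p|\ge2$, $i\in I_p$ and $J=I_{p+1}\cup\dots\cup I_s$. Let $W_m$ be the span of the coefficients of $u$-degree $m$ in $\prod_{j\in J}a_j(\x_j)w$, the product being ordered by $\sigma$. By Lemma \ref{lind} with $U=W/W_m$, the coefficients of $c_\h^{I_{p+1}}\cdots c_\h^{I_s}w$ of the prescribed $u$-degree lie in a single $W_m$.

The subsequence indexed by $\{i\}\cup J$ is proper, hence jointly local. So the $u$-degrees in $a_i(\x_i)\prod_Ja_j(\x_j)w$ lie in finitely many sets $g+\N$. The same then holds for the union of the $\Sigma_k(a_i,w')$ over $w'\in W_m$. By Lemma \ref{lstrict}(a) it holds for the exponents of $u_i$ in question. The sum of these exponents over $i\in I_p$ is prescribed, so only finitely many possibilities remain.

{\em Step 2. Let $\cB_\sigma$ be the span of the coefficients of $F_\sigma$, viewed as a series in $v$. Then $\cB_\sigma$ is spanned by the series $\iota_\sigma\phi^\h(u)\,g$, where $g$ runs over the coefficients of the $G_\h$, viewed as series in $v$.}

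In (\ref{eface}) prescribe the degree of each part in each coordinate other than the $k$th. By Step 1, applied to those coordinates, the corresponding component of $F_\sigma$ is a finite sum
$$\sum_{\h,l}\bigl(\iota_\sigma\phi^\h(v)\,v^l\bigr)\bigl(\iota_\sigma\phi^\h(u)\,g_{\h,l}(u)\bigr).$$
The first factors are linearly independent by $(*)$. So the coefficients of this component span the same space as the second factors.

{\em Step 3. The structure of $\cB_\sigma$.}

Let $\sigma$ and $\sigma'$ refine $\tau$. By Step 2 and Lemma \ref{lind}, replacing $\iota_\sigma$ by $\iota_{\sigma'}$ is a well-defined isomorphism $\cB_\sigma\to\cB_{\sigma'}$. Similarly, for $i,j$ in a common part there is a diagonalizable operator $A_{ij}$ on $\cB_\sigma$ which multiplies $\iota_\sigma\phi^\h(u)g$ by $\exp(2\pi\sqrt{-1}\,(h_{ij})_k)$. For a given $\tau$ these operators commute with each other and with the isomorphisms. If $\tau'$ refines $\tau$, expanding the factors of $\phi^\h$ which join different parts of $\tau'$ shows that the maps defined by $\tau'$ agree with those defined by $\tau$.

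Join two orderings by an edge if they differ by an adjacent transposition. By the Coxeter presentation of the symmetric group, the closed paths are generated by squares and hexagons. Each of these consists of the refinements of a partition with $r-2\ge2$ parts. So our isomorphisms identify all the $\cB_\sigma$ with a single space $\cB$.

Any two edges which transpose $i$ and $j$ are linked by a chain of such squares and hexagons with $i,j$ in a common part. So $A_{ij}$ is a well-defined operator on $\cB$. Any two of the $A_{ij}$ are defined by a common partition with $r-2$ parts, so they commute. Thus $\cB$ is spanned by joint eigenvectors.

Choose finite sets $H_{ij}^k$ of incongruent complex numbers such that the $k$th coordinates of the exponents of the pair $(a_i,a_j)$ lie in $H^k_{ij}+\N$. They do not depend on $w$. Let $(f_\sigma)$ be a joint eigenvector, with eigenvalues $\exp(2\pi\sqrt{-1}\,\eta_{ij})$, $\eta_{ij}\in H^k_{ij}$. Then
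$$p=\iota_\sigma\Bigl(\prod_{i<j}(u_i-u_j)^{-\eta_{ij}}\Bigr)f_\sigma$$
does not change along an edge, so it is independent of $\sigma$. Taking $\sigma$ which ends with $i$, we see that the exponents of $u_i$ in $p$ lie in $\Sigma_k(a_i,w)$.

{\em Step 4. Conclusion.}

For $m\in\C^n$ let $\mathcal E_k$ be the span of the series
$$\prod_{i<j}(u_i-u_j)^{\eta_{ij}}\prod_iu_i^{g_i}
\qquad(\eta_{ij}\in H^k_{ij},\;g_i\in\Sigma_k(a_i,w))$$
of degree $m_k$. It is finite-dimensional, so there is a projection onto it which uses only finitely many coefficients of a series in $u$. By Step 3 this projection fixes the component of $F_{\rm id}$ of multidegree $m$. As this holds for every $k$, that component lies in $W\otimes\mathcal E_1\otimes\cdots\otimes\mathcal E_n$. Summing over $m$ we get
$$F_{\rm id}=\sum_\h\iota_{\rm id}(\phi^\h)\,c_\h w,\qquad
h_{ij}\in\prod_kH^k_{ij},\quad c_\h w\in W\la\x_1,\dots,\x_r\ra.$$
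By Lemma \ref{lind}, $c_\h w$ is unique, hence linear in $w$.

Compare this identity with (\ref{eface}) for a partition whose only nontrivial part is a pair $\{i,j\}$. Lemma \ref{lind} shows that the identity passes along the corresponding edge, and that the terms with $h_{ij}\notin\Gamma$ vanish. Proceeding edge by edge we obtain (\ref{ejoint}) for all $\sigma$, with arrays in $\Gamma$. Finally, the part of $c_\h w$ with exponents outside $\Gamma$ vanishes by Lemma \ref{lind}. \eop

Following [R2], for $a,b$ satisfying (\ref{eko}) we define
\begin{equation}\label{eprod}
(Y(a,\z)b)(\y)=\sum_h\z^hc_h(\y+\z,\y),
\end{equation}
where $c_h(\y+\z,\y)$ is expanded in nonnegative powers of $\z$. By Lemma \ref{lind} this does not depend on the expansion. The coefficients of the powers of $\z$ lie in $VO_\Gamma(W)$ and are called the {\em products} of $a$ and $b$. A local subspace is {\em closed} if it contains $1_W$ and all products of its elements.

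\begin{de}{\em
A {\em $\Gamma$-vertex algebra} is a vector space $V$ with a vector ${\bf 1}$, operators $D_1,\dots,D_n$ which annihilate ${\bf 1}$, and a linear map $Y:V\to VO_\Gamma(V)$ with local image, such that
$$Y({\bf 1},\x)=1,\quad Y(v,\x){\bf 1}\in V[[\x]],\quad
Y(v,\x){\bf 1}|_{\x=0}=v,\quad [D_k,Y(v,\x)]=\partial_{x_k}Y(v,\x).$$
A {\em module} is a vector space $W$ with a linear map $Y_W:V\to VO_\Gamma(W)$ with local image, such that $Y_W({\bf 1})=1_W$ and $Y_W(Y(v,\z)v')=Y(Y_W(v),\z)Y_W(v')$.}
\end{de}

For $\Gamma=\Z^n$ these are the notions of [Li2] (see Theorem 3.7, Corollary 4.4 and Proposition 4.6 there). For $\Gamma_{KO}$ the algebras are the purely even OPE-algebras. Note that the image of $Y_W$ is always a closed local subspace.

For $n=2$ the next lemma is Rosellen's version of Dong's lemma [R2], and we follow his argument.

\begin{lem}\label{ldong}
For any $\Gamma$, a multiply local set $S$ lies in a smallest closed local subspace $\la S\ra$, and $\la S\ra$ is multiply local.
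\end{lem}

\pf Let $a_1,\dots,a_r\in S$, with any expansion (\ref{ejoint}). Let $\sigma$ be an ordering in which $1$ immediately precedes $2$. By Lemma \ref{lind}, for the partition with the single nontrivial part $\{1,2\}$, the operation (\ref{eprod}) may be applied to both sides of (\ref{ejoint}). This gives
\begin{equation}\label{efuse}
\cdots(Y(a_1,\z)a_2)(\x_2)\cdots
=\sum_\h\z^{h_{12}}\bigl(\iota_\sigma(\phi_0^\h)c_\h\bigr)\big|_{\x_1=\x_2+\z}.
\end{equation}
Each coefficient of a power of $\z$ on the right is a finite sum of the form (\ref{ejoint}) in $\x_2,\dots,\x_r$, with data independent of $\sigma$. So a sequence stays jointly local when two entries from $S$ are replaced by one of their products. Repeating this, we see that adjoining all products to $S$ preserves multiple locality. So do adjoining $1_W$ and taking the span. Iterate these operations and take the union. \eop

We now have our main result:

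\begin{thm}\label{tmain}
Let $\Gamma$ be small and let $S$ be a $3$-local set of $\Gamma$-vertex operators on a vector space $W$. Then $S$ generates a closed local subspace $\la S\ra$. With the operation (\ref{eprod}), $\la S\ra$ is a $\Gamma$-vertex algebra, and $W$ is a faithful module for it.
\end{thm}

\pf By Theorem \ref{tthree} and Lemma \ref{ldong}, $V=\la S\ra$ exists and is multiply local. From (\ref{eprod}) we get $Y(1_W,\z)a=a$ and $(Y(a,\z)1_W)(\y)=a(\y+\z)$. In particular $V$ is stable under $D_k=\partial_{y_k}$. Differentiating (\ref{eko}) with respect to $y_k$ gives $[D_k,Y(a,\z)]=\partial_{z_k}Y(a,\z)$.

Let $a_1,a_2\in V$ have a reduced expansion with set of exponents $H$. For any $a_3\in V$, Lemma \ref{lstrict}(b) provides an expansion of $(a_1,a_2,a_3)$ with all $h_{12}$ in $H$. Define
$$C_h(\x,\y)a_3=\sum_{\h:\;h_{12}=h}\x^{h_{13}}\y^{h_{23}}
c_\h(\z+\x,\z+\y,\z)\in VO_\Gamma(W)\la\x,\y\ra,$$
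where $\z$ is the variable of the operators on $W$. Using (\ref{efuse}) and then (\ref{eprod}) we obtain
\begin{align*}
Y(a_1,\x)Y(a_2,\y)a_3&=\sum_{h\in H}(\x-\y)^hC_h(\x,\y)a_3,\\
Y(a_2,\y)Y(a_1,\x)a_3&=\sum_{h\in H}\epsilon(h)(\y-\x)^hC_h(\x,\y)a_3.
\end{align*}
By Lemma \ref{lind}, $C_ha_3$ is linear in $a_3$. By the same lemma with $U=VO_\Gamma(W)/V$, its coefficients lie in $V$. Since $H$ does not depend on $a_3$, this proves locality. The inclusion of $V$ in $VO_\Gamma(W)$ makes $W$ a faithful module. \eop

\begin{rem}{\em
In view of Remark \ref{rint}, the case $\Gamma=\Z^n$ is Theorem 4.18 of [Li2]. For $\Gamma_{KO}$-vertex operators, Theorem \ref{tthree} also allows multiple locality to be replaced by $3$-locality in the existence theorem of [R2], Section 4.}
\end{rem}

\section{The necessity of smallness}

In this section we give a way of turning compatible scalar series into vertex operators. We use it to show that Theorem \ref{tmain} holds only for small groups.

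Fix $r$ and a finite set $H\subset\Gamma$. For $I\subset\{1,\dots,r\}$ let $E_I$ be the span of the expressions $\phi^\h\prod_{i\in I}\x_i^{g_i}$, where $g_i\in\Gamma$ and $\h$ is an array in $H$ indexed by the pairs in $I$. Two expressions are identified if their expansions agree for one ordering, and hence for all. We put $E_\emptyset=\C$. For $J\subset I$, the {\em $J$-expansion} of an element of $E_I$ is obtained by expanding the factors which join $I\setminus J$ to $J$ in nonnegative powers of $\x_J$. It lies in $\sum_\h\phi^\h E_{I\setminus J}\la\x_J\ra$, where now $\h$ is indexed by the pairs in $J$.

\begin{lem}\label{lreal}
Suppose that for each nonempty proper subset $J$ of $\{1,\dots,r\}$ we are given $F_J\in\sum_\h\phi^\h E_{J^c}\la\x_J\ra$, with arrays in $H$ and exponents in $\Gamma$. Suppose that for each ordering $\sigma$ the full expansion $\iota_\sigma F_J$ is the same for all final segments $J$ of $\sigma$. Then there is an $(r-1)$-local set $\{a_1,\dots,a_r\}$ of $\Gamma$-vertex operators on
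$$W=\C w\oplus\bigoplus_{I\subsetneq\{1,\dots,r\}}E_I$$
such that $\prod_{j\in J}a_j(\x_j)w$, in any order, is the corresponding expansion of $F_J$.
\end{lem}

\pf Set $a_j(\x_j)w=F_{\{j\}}$. On $E_I$ let $a_j(\x_j)$ be the $\{j\}$-expansion if $j\in I$, and zero otherwise. A product with a repeated factor is zero. On $E_I$ the product indexed by $J$ is given by the $J$-expansion if $J\subset I$, and is zero otherwise. On $w$ it has the same full expansion as $F_J$ by hypothesis, so it is given by $F_J$. \eop

\begin{prop}\label{paxis}
Suppose that $\Gamma$ contains $s\ge2$ incongruent elements $\gamma_1e_k,\dots,\gamma_se_k$. Then there is an $s$-local set of $s+1$ operators which lies in no closed local subspace.
\end{prop}

\pf We may assume that $\gamma_1=0$ and ${\rm Re}\,\gamma_p>0$ for $p>1$. We use the classical Hermite--Pad\'e forms
$$\vartheta_m(t)=\sum_{p=1}^s\sum_{l=0}^mb_{pl}(1-t)^{\gamma_p+l}\ne0$$
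which vanish at $t=0$ to order $s(m+1)-1\ge sm$. By Vandermonde's determinant all $b_{pl}$ are nonzero, and we normalize $b_{10}=1$. Let $r=s+1$ and
$$f_m=\prod_{i\ne j}\vartheta_m(u_j/u_i),$$
where $(1-u_j/u_i)^\gamma$ means $u_i^{-\gamma}(u_i-u_j)^\gamma$, and $(u_j-u_i)^\gamma$ is identified with $\epsilon(\gamma e_k)(u_i-u_j)^\gamma$. Then $f_m\in E_{\{1,\dots,r\}}$ for $H=\{(\gamma_p+\gamma_{p'})e_k\}$.

Consider the $J$-expansion of $f_m$, and let $j\in J$. Each of the $s$ factors $\vartheta_m(u_i/u_j)$ contributes to $u_j$ an exponent in some $-\gamma_p-m+\N$. The factors $\vartheta_m(u_j/u_i)$ contribute exponents in $\N$, and at least $sm$ if $i\notin J$. So the exponents of $u_j$ lie in finitely many sets $g+\N$ independent of $m$. Moreover, the real part of the total degree in $u_J$ is at least $(s-1)m$ minus a constant. Hence for arbitrary scalars $\xi_m$ the $J$-expansions of $\sum\xi_mf_m$ exist, and they satisfy the hypothesis of Lemma \ref{lreal}.

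Let $a_1,\dots,a_r$ be the resulting operators. Form $b$ from $a_1,\dots,a_s$ by repeatedly taking the coefficient of $\z^0$ in (\ref{eprod}). All nonzero exponents $h_{ij}$ have positive real part. So by (\ref{efuse}) each step identifies two variables and replaces the factors joining them by $1$. Thus
$$a_r(\x)b(\y)w=\sum_m\xi_m\bigl(\vartheta_m(t)\vartheta_m(1/t)\bigr)^s,\qquad t=y_k/x_k.$$
The series multiplying $\xi_m$ are nonzero, and their orders tend to infinity. So we can choose the $\xi_m$, along a subsequence, to make the radius of convergence zero. If $a_r$ and $b$ were local, this series of degree zero would be a finite combination of terms $(\x-\y)^h\x^g\y^{g'}$, and it would converge for small $t\neq 0$. \eop

\begin{thm}\label{tsmall}
The conclusion of Theorem \ref{tmain} holds for all $W$ and all $3$-local sets if and only if $\Gamma$ is small.
\end{thm}

\pf If $\Gamma$ is not small, it contains $\gamma e_k$ for some $k$ and some $\gamma\notin\Z$. The number $2\gamma$ is not an odd integer, because $\epsilon(2\gamma e_k)=1$. So $0,\gamma,2\gamma$ are incongruent, and Proposition \ref{paxis} applies with $s=3$. \eop

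\section{A counterexample to Dong's lemma}

In this section $\Gamma=\Gamma_{KO}$ and $r=3$. We construct series $F_J$ as in Lemma \ref{lreal} such that $F_{\{3\}}$ has a simple pole along $\x_1=\x_2$ in the first coordinate, while $F_{\{1,2\}}$ has none. They will be formal functions on a complex fourfold, and their existence will follow from a vanishing theorem. We write $(x,\bar x),(y,\bar y),(z,\bar z)$ for the three pairs of variables, and we fix
$$N=10^8,\qquad\lambda=10^{-3}.$$
No attempt is made to minimize $N$.

Let $T$ be the blow-up of the projective plane with coordinates $(x:y:z)$ at the three coordinate points. The complement of the torus is a hexagon of $(-1)$-curves. Its sides correspond to the nonempty proper subsets $J$, the variables in $J$ being small. Its corners correspond to the orderings; for example, $y/x$ and $z/y$ are the coordinates at the corner $(1,2,3)$.

Given a side and an end $e$ of it, let $t$ be the coordinate at $e$ which is nonconstant on the side. Let $t'$ be the other coordinate and set $q=tt'$. The side is the exceptional curve in the blow-up of the $(t',q)$-plane. For the other end, $(t,t',q)$ becomes $(1/t,q,t')$.

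Let $X$ be the normalization of $T$ in the field obtained by adjoining the $N$th roots of all the functions $t$ and $1-t$ (cf.\ [H]). Let $G$ be the Galois group. Over a neighbourhood of a side, each connected component of $X$ is the smooth covering
$$\tau^N=t,\qquad f^N=1-t,\qquad\tau'^N=t',$$
with group $(\Z/N)^3$. The preimage $D$ of the hexagon supports an ample divisor, so it is connected. It is a nodal curve whose components are Fermat curves $\tau^N+f^N=1$. Each component has $N$ nodes over $e$, distinguished by the values of $f$, and $N$ nodes over the other end.

Let $U$ be a small neighbourhood of $D$ which has $D$ as a deformation retract. The universal covering of the dual graph of $D$ induces a covering $\tilde U\to U$, with group $\pi$. The preimage of $D$ consists of compact curves $C_i$, indexed by the vertices of a tree of valence $2N$. Let $\fY$ be the product of $\tilde U$ with its complex conjugate manifold, and set
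$$\fX=\fY/\pi\qquad\mbox{(diagonal action).}$$
A bar indicates the conjugate object on the second factor. We call $B_{ij}=C_i\times\bar C_j$ a {\em block}. Blocks embed in $\fX$, and even in $X\times\bar X$. A {\em diagonal node} is a point $(p,p)$ with $p$ a node. All constructions on $\fY$ below are invariant under $\pi$.

Let $\fd_i$ be the ideal of $N$ times the pull-back of $C_i$ to $\fY$. Near this divisor $\fd_i=(t',q)$. Define $\bar\fd_j$ in the same way. Let $\cA$ be the line bundle of the sum of all these divisors. It is ample on each block.

For a smooth projective curve $Z$ mapping to $B_{ij}$, let $d,\bar d$ be the degrees of $t,\bar t$ on $Z$. Then
\begin{equation}\label{edeg}
\deg_Z\fd_i=d,\qquad\deg_Z\fd_{i'}=-d/N\;\mbox{ for each neighbour $i'$ of $i$},\qquad\deg_Z\cA=d+\bar d,
\end{equation}
and similarly for the second factor.

We need two more ideals near a diagonal block $B_{ii}$, for each end $e$. Set $\rho=f\bar f$ and
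$$s=1-q-(1-t)(1-\bar t),\qquad s'=1-q-(1-t')(1-\bar t'),$$
and define $\bar s,\bar s'$ with $\bar q$ in place of $q$. Let $\fr'=(s',\bar s')$. Let $\fr$ be the sum of the ideals of the divisors of zeros of
$$\rho-(1-q)^{1/N}\qquad\mbox{and}\qquad\rho-(1-\bar q)^{1/N},$$
with principal branches. A direct calculation gives
\begin{equation}\label{eid}
\fr'+\fd_i=\fr'+\bar\fd_i=\fd_i+\bar\fd_i,\qquad s'-(1-t)\bar s'=\bar t's.
\end{equation}
Using the polar divisor of $\rho$ we also see that
\begin{equation}\label{er}
\mbox{$\fr$ is a quotient of two copies of a line bundle of degree $-(d+\bar d)/N$ on $Z$.}
\end{equation}

The zero set $O_{ie}$ of $\fr$ in $B_{ii}$ is the closure of $\{\rho=1\}$. We call it a {\em circle}, since $(1-t)(1-\bar t)=1$ on it. It meets other blocks only at the diagonal nodes over $e$ and at points where $(t,\bar t)$ is $(\infty,1)$ or $(1,\infty)$. It meets the other circle of $B_{ii}$ in finitely many points, which lie in no other block. At a diagonal node we have $\fr=(s,\bar s)$. So the two circles $O_{ie}$ and $O_{i'e}$ through that node have the same two ideals there, with the roles of $\fr$ and $\fr'$ interchanged.

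Fix $\Lambda\ge1$ and set
$$M(\mu,\nu)=\mu+\nu-\tfrac13|\mu-\nu|.$$
For positive $\mu,\nu$ we have $M\ge\frac23\max(\mu,\nu)$ and $M\ge2\min(\mu,\nu)$.

\begin{de}{\em
A {\em weight} at $P\in\fY$ assigns real exponents $\mu_i,\nu_j>0$ to those $\fd_i,\bar\fd_j$ which vanish at $P$, and real exponents $\kappa,\kappa'\ge0$ to the ideals $\fr,\fr'$ of each circle through $P$. At a diagonal node each of the two shared ideals has a single exponent. We require:

(W1) $\mu_i\nu_j\ge\Lambda\lambda^{\dist(i,j)}$ for each block $B_{ij}$ through $P$. For $i=j$ it is enough that
$$\mu_i\nu_i+\lfloor\kappa'\rfloor\min(\mu_i,\nu_i)\ge\Lambda$$
for some circle $O_{ie}$ through $P$.

(W2) $(\kappa+\kappa')\bigl(M(\mu_i,\nu_i)+\kappa'/2\bigr)\ge\Lambda$ for each circle $O_{ie}$ through $P$.

The {\em monomial} of a weight is the product of these ideals, each raised to the integral part of its exponent. Let $\fa_P$ be the sum of the monomials of all weights at $P$.}
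\end{de}

\begin{lem}\label{lideal}
The $\fa_P$ are the stalks of a coherent ideal $\fa$. On $\fX$ its zero set lies in finitely many blocks. Near $B_{ii}$ we have $\fa\subset(\fd_i+\bar\fd_i)^{\lceil2\sqrt\Lambda\rceil-2}$.
\end{lem}

\pf Finitely many monomials generate all those at $P$, by Dickson's lemma. We show that they generate $\fa_{P'}$ for $P'$ near $P$.

A weight at $P$ restricts to a weight at $P'$, unless $P'\in B_{ii}$ and the relaxed form of (W1) is used for a circle $O_{ie}$ which misses $P'$. In that case we use $\fr'\subset\fd_i+\bar\fd_i$. Every way of distributing $\lfloor\kappa'\rfloor$ between $\mu_i$ and $\nu_i$ restores $\mu_i\nu_i\ge\Lambda$.

Conversely, extend a weight at $P'$ to $P$ as follows. Give the exponent $1/2$ to the new ideals which vanish at $P'$, and a large exponent to the other new ideals. Every new condition involves one of the latter, so it holds. The monomial is unchanged at $P'$.

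If all blocks through $P$ have $\Lambda\lambda^{\dist(i,j)}<1$, there is a weight with all exponents less than $1$. This gives the second assertion. The third follows from (\ref{eid}), since (W1) implies $\mu_i+\nu_i+\lfloor\kappa'\rfloor\ge2\sqrt\Lambda$, with $\kappa'=0$ off the circles. \eop

The next lemma says that only the circles can pass through the diagonal nodes too often. It is proved with an auxiliary polynomial, as in Stepanov's method.

\begin{lem}\label{lgcd}
Let $Z$ map to $B_{ii}$ but not into $O_{ie}$, with $t$ and $\bar t$ nonconstant. For $\mu,\nu>0$,
$$\sum_p\min(\mu\ord_pt,\;\nu\ord_p\bar t)\le4N^{-1/2}(\mu d+\nu\bar d),$$
where $p$ runs over the points of $Z$ which map to diagonal nodes over $e$.
\end{lem}

\pf By symmetry and homogeneity assume that $\mu\ge\nu=1$. Set $L=\sqrt N$. The points $p$ are those where $t=0$ and $\rho=1$. Near them $\rho=(1-t)^{1/N}(1-\bar t)^{1/N}$. We may assume that there is such a point, so that $\rho$ is nonconstant. Its degree is at most $(d+\bar d)/N$.

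Since $(\lfloor\mu/L\rfloor+1)(L+1)>\lceil\mu\rceil$, there is a nonzero polynomial $P(t,\rho)$, of degree at most $\mu/L$ in $t$ and at most $L$ in $\rho$, such that $P(t,(1-t)^{1/N})$ vanishes to order at least $\mu$ at $t=0$. Then $\ord_pP\ge\min(\mu\ord_pt,\ord_p\bar t)$. If $P$ is not identically zero on $Z$, the sum is at most
$$\mu d/L+L(d+\bar d)/N\le2(\mu d+\bar d)/L.$$

Otherwise $(t,\rho)$ maps $Z$, with some degree $\delta$, onto an irreducible plane curve $Q=0$. Here $Q$ has degree $l\ge1$ in $t$ and degree $l'\le L$ in $\rho$, and $\deg\rho=\delta l$. The series $Q(t,(1-t)^{1/N})$ is a nontrivial combination of at most $(l+1)(l'+1)\le4lL$ distinct powers of $1-t$. By Vandermonde's determinant its order at $0$ is less than $4lL$. This order is the local intersection number of $Q=0$ with $\rho=(1-t)^{1/N}$. Hence
$$\sum_p\ord_p\bar t=\sum_p\ord_p\bigl(\rho-(1-t)^{1/N}\bigr)\le4\delta lL\le4(d+\bar d)/L.\;\;\;\;\Box$$

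By Hironaka's theorem there is a finite composite $\beta:\fX'\to\fX$ of blow-ups, with smooth centres over the zero set of $\fa$, such that $\fa\cO_{\fX'}=\cO(-E)$ and $E$ has simple normal crossing support. The components of $E$ are projective, and each maps into a block. The following is the key estimate of this section. Its point is that the constant does not depend on $\Lambda$.

\begin{prop}\label{pnef}
The divisor $3\beta^*\cA-E$ is nef on each component of $E$.
\end{prop}

\pf Let a smooth projective curve $Z$ map to $E$. We must show that $-E\cdot Z\ge-3(d+\bar d)$. Let $\gamma$ be the image of $Z$ in a block, lifted to $\fY$. If $\gamma$ is a point, then $\cO(-E)$ is globally generated on $Z$. So assume that $\gamma$ is a curve.

If $\gamma$ lies in a circle, we first blow up its ideals $\fr,\fr'$ and replace $Z$ by a curve which dominates it. Then the monomials at a general point of $\gamma$ pull back to invertible ideals. So at a general point of $Z$ the ideal $\cO(-E)$ equals the monomial $\fm$ of one weight.

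For each $p\in Z$ we shall extend this weight to a weight at the image of $p$. Positive new exponents will be given only to ideals which do not vanish identically on $\gamma$; unspecified new exponents are zero. The {\em cost} is the sum, over $p$ and over these ideals, of the exponent times the order of the ideal on $Z$ at $p$. The inclusion $\fm\subset\fa$ at general points gives a nonzero meromorphic map $\fm|_Z\to\cO(-E)|_Z$. The extended weights bound its poles. Therefore
\begin{equation}\label{ecost}
-E\cdot Z\ge\deg_Z\fm-\mbox{cost}.
\end{equation}

Choose a block $B_{ij}\supset\gamma$ with $\dist(i,j)$ maximal, and write $\mu=\mu_i$, $\nu=\nu_j$. If $\gamma$ is not in a circle, then $\deg_Z\fm\ge\mu d+\nu\bar d-(d+\bar d)$ by (\ref{edeg}). In Cases 1 and 2 it thus suffices to bound the cost by $\mu d+\nu\bar d$.

{\em Case 1: $i\ne j$.} For neighbours $i'$ of $i$ choose the new exponent $\mu_{i'}=\mu/\lambda$ if $i'$ lies towards $j$, and $\mu_{i'}=\lambda\mu$ otherwise. Choose $\nu_{j'}$ symmetrically. Then (W1) holds in its unrelaxed form, at a cost of at most $(2\lambda+1/(\lambda N))(\mu d+\nu\bar d)$.

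The curve $\gamma$ can meet a circle only if $i,j$ are adjacent and the circle lies in $B_{ii}$ or $B_{jj}$. Consider $B_{jj}$; the other block is symmetric. As $\mu_j\nu_j\ge\Lambda$, (W2) holds whenever
\begin{equation}\label{eenough}
\kappa+\kappa'\ge2\min(\mu_j,\nu_j).
\end{equation}
If $\gamma\not\subset B_{jj}$, take $\kappa'=2\mu/\lambda$. By (\ref{eid}), $\fr'$ has the same orders on $Z$ as $\fd_j$, so this costs at most $2\mu d/(\lambda N)$. If $\gamma\subset B_{jj}$, then $d=0$ and we take $\kappa=2\nu$. By (\ref{er}) this costs at most $4\nu\bar d/N$ for the two circles. If an ideal receives two exponents we use the larger. The total cost is less than $\mu d+\nu\bar d$.

{\em Case 2: $i=j$, and $\gamma$ is not in a circle.} Away from the diagonal nodes take $\mu_{i'}=\lambda\mu$ and $\nu_{j'}=\lambda\nu$. At a point $p$ over a diagonal node take
$$(\mu_{i'},\nu_{i'})=(\mu/\lambda,\lambda\nu)\quad\mbox{or}\quad(\lambda\mu,\nu/\lambda),$$
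according as $\mu\ord_pt\le\nu\ord_p\bar t$ or not. Then (W1) holds. On both circles of $B_{ii}$ take $\kappa=2\min(\mu,\nu)/\lambda$. By (\ref{eenough}) this gives (W2), also for the second circle through a diagonal node. By (\ref{edeg}), (\ref{er}) and Lemma \ref{lgcd} for both ends, the cost is at most
$$\Bigl(2\lambda+\frac8{\lambda\sqrt N}+\frac4{\lambda N}\Bigr)(\mu d+\nu\bar d)\le\mu d+\nu\bar d.$$
(If $t$ or $\bar t$ is constant, $\gamma$ contains no diagonal node.)

{\em Case 3: $\gamma\subset O_{ie}$.} Here $d=\bar d$, and the weight is $(\mu,\nu,\kappa,\kappa')$. We first normalize it.

Suppose that $\bar t's$, as a section of the invertible sheaf $\fr'$, vanishes identically on $Z$. By (\ref{eid}) the generating sections $s',\bar s'$ have ratio $1-t$, so $\deg_Z\fr'=d$. Otherwise $\fr'\subset\bar\fd_i\fr$ at a general point of $Z$. We then replace the weight by $(\mu,\nu+l,\kappa+l,\kappa'-l)$, where $l=\lfloor\kappa'\rfloor$. This is again a weight, because $M$ increases by at least $2l/3$, and its monomial still generates. In both cases the power of $\fr'$ in $\fm$ has degree at least $(\kappa'-1)d$.

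Set
$$\theta=\Lambda/\min(\mu,\nu),\qquad b=\mu+\nu+\kappa',\qquad m=b-3\lambda\theta.$$
Since $\kappa=\theta/2$ already implies (W2), we may assume that $\kappa\le\theta/2$. Then (\ref{edeg}) and (\ref{er}) give
$$\deg_Z\fm\ge(b-3-\theta/N)d.$$

Where $t$ or $\bar t$ is infinite, give the new divisor the exponent $\lambda\theta$. On the other circle of $B_{ii}$ give its ideal $\fr$ the exponent $\theta/2$. At the diagonal nodes take $\mu_{i'}=\nu_{i'}=m/2+1$. The cost is at most $(2\lambda\theta+\theta/N+m+2)d$, and (\ref{ecost}) gives $-E\cdot Z\ge-5d$.

It remains to check that we have a weight at the diagonal nodes. Recall that $\kappa$ and $\kappa'$ are interchanged for $O_{i'e}$. So it suffices to prove
\begin{equation}\label{ethree}
m\ge2\lambda\theta,\qquad m+\kappa/2\ge M(\mu,\nu)+\kappa'/2,\qquad m(m+2\kappa)\ge4\Lambda.
\end{equation}
These give, in order, (W1) for $B_{ii'}$ and $B_{i'i}$, (W2) for $O_{i'e}$, and (W1) for $B_{i'i'}$.

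By symmetry let $\mu\ge\nu$. Set $\delta_0=\mu-\nu+\kappa'$ and $\delta=\delta_0+\kappa$. By (W1), $\theta\le\mu+\kappa'\le b$. So $m\ge0.99b$, which gives the first inequality.

Next we claim that $\theta\le3\delta$. If $\delta\ge\nu$, then $\theta\le\nu+\delta_0\le2\delta$. If $\delta<\nu$, then $M+\kappa'/2\le3\nu$, and (W2) gives $\Lambda\le3\nu\delta$. The claim yields the second inequality, since the difference of its two sides is
$$\tfrac13(\mu-\nu)+\tfrac12(\kappa+\kappa')-3\lambda\theta\ge\delta/3-9\lambda\delta\ge0.$$

If $\theta\le b/4$, then $4\Lambda=4\nu\theta\le b^2/2\le m^2$, which gives the third. Suppose that $\theta>b/4$. We have
$$4\Lambda\le4\nu(\mu+\kappa')=b^2-\delta_0^2,\qquad
m(m+2\kappa)\ge b^2-6\lambda\theta b+\kappa b.$$
One of $\delta_0,\kappa$ is at least $\theta/6$. Hence $\delta_0^2+\kappa b\ge\theta b/144\ge6\lambda\theta b$. This proves (\ref{ethree}). \eop

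Let $\cJ=\beta_*\cO(K_{\fX'/\fX}-E)$ be the multiplier ideal of $\fa$. We use three standard facts (see [La], Chapter 9, and [Na] for (ii) in the analytic category).
\begin{itemize}
\item[(i)] (Kawamata--Viehweg) Let $L$ be a line bundle on a smooth projective variety. Suppose that it is numerically the sum of an ample $\mathbb Q$-divisor and a simple normal crossing $\mathbb Q$-divisor with coefficients in $[0,1)$. Then $H^p(K+L)=0$ for $p>0$.
\item[(ii)] (Local vanishing) $R^1\beta_*\cO(K_{\fX'}-E)=0$.
\item[(iii)] If $\fa\subset I_B^{m+1}$, where $I_B$ is the ideal of a submanifold of codimension two, then $\cJ\subset I_B^m$.
\end{itemize}

\begin{prop}\label{pvan}
For $\cL=K_\fX\otimes\cA^4$ and every $\Lambda$ we have $H^1(\fX,\cL/\cJ\cL)=0$.
\end{prop}

\pf Let $E_l$ be the components of $E$. Choose $\Delta=\sum\varepsilon_lE_l$, with small positive rational $\varepsilon_l$, such that $\beta^*\cA-\Delta$ is ample on each $E_l$. The divisor $Y_c=\lfloor\Delta+cE\rfloor$ grows from $0$ to $E$ as $c$ goes from $0$ to $1$. For general $\varepsilon_l$ it grows by one component at a time.

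Set $\cL'=K_{\fX'}\otimes\beta^*\cA^4$. At a jump $Y_c=Y+E_l$, the kernel of $\cL'|_{Y_c}\to\cL'|_Y$ is the line bundle $K_{E_l}+(4\beta^*\cA-Y_c)|_{E_l}$. We have
$$4\beta^*\cA-Y_c=(\beta^*\cA-\Delta)+(3\beta^*\cA-cE)+\{\Delta+cE\}.$$
On $E_l$ the first summand is ample, and the second is nef by Proposition \ref{pnef}. The fractional part does not contain $E_l$. By (i) and induction, $H^1(\cL'|_E)=0$. By (ii), $\beta_*(\cL'|_E)=\cL/\cJ\cL$. The Leray spectral sequence now gives the assertion. \eop

We can now prove:

\begin{thm}\label{tcounter}
There are a vector space $W$ and a local set $\{a_1,a_2,a_3\}$ of $\Gamma_{KO}$-vertex operators on $W$, with exponents in $\frac1N\Z^2$, such that one of the products of $a_1$ and $a_2$ is not local with $a_3$. In particular, this set is not multiply local, and it lies in no closed local subspace.
\end{thm}

\pf We regard sections of $\cL$ as meromorphic functions, using the product of the form $d\log(y/x)\wedge d\log(z/y)$ with its conjugate. Near a diagonal block such a function has poles of order less than $N$ along $f=0$ and $\bar f=0$. Its other poles are bounded by four times the divisor of $\cA$.

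Let $g=x/(x-y)$. The line $x=y$ meets only the sides $\{3\}$ and $\{1,2\}$. As $U$ is small, the polar set of $g$ on $\fX$ is a disjoint union $R_1\cup R_2$ of closed sets, corresponding to these two sides. By Proposition \ref{pvan} and the Mayer--Vietoris sequence, $g=g_1-g_2$ on the complement of $R_1\cup R_2$, where $g_l$ is a section of $\cL/\cJ\cL$ on $\fX\setminus R_l$.

For a diagonal block $B$ set $g_B=g$ if $B$ lies over the side $\{3\}$, and $g_B=0$ otherwise. Consider the families
$$F_B\in g_B+H^0(\cL/I_B^m\cL),$$
indexed by the finitely many diagonal blocks of $\fX$, which agree at each diagonal node modulo the $m$th power of the maximal ideal times $\cL$. They form a finite-dimensional affine space. It is nonempty: for large $\Lambda$, Lemma \ref{lideal} and (iii) allow us to take $g+g_2$ over the side $\{3\}$ and $g_1$ elsewhere.

An inverse sequence of nonempty finite-dimensional affine spaces has a nonempty limit. So we obtain formal functions $F_B$ along the diagonal blocks which agree at the diagonal nodes. These conditions make sense on $X\times\bar X$, where they are invariant under the diagonal action of $G$. By averaging we may assume that the family is invariant.

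Expand $F_B-g_B$ in $\tau'$ and $\bar\tau'$. Each coefficient is a finite combination of monomials $f^{-a}\bar f^{-\bar a}\tau^l\bar\tau^{\bar l}$ with $0\le a,\bar a<N$. The stabilizer of $B$ multiplies $\tau,f,\tau'$ by arbitrary $N$th roots of unity, and their conjugates by the inverse roots. So only the monomials
$$\rho^{-a}\,t^\alpha\bar t^{\bar\alpha}\,t'^\eta\,\bar t'^{\bar\eta},\qquad
0\le a<N,\quad(\alpha,\bar\alpha),(\eta,\bar\eta)\in\Gamma_{KO}\cap\tfrac1N\Z^2,$$
occur. The bounds on the poles hold at all $N$ nodes over each end, hence for each $a$ separately. They give $\eta\ge-4$ and $-4\le\alpha\le\eta+5$, and likewise for $\bar\eta,\bar\alpha$.

Substitute $\rho=(1-t)^{1/N}(1-\bar t)^{1/N}$, which is the expansion of $\rho$ at a diagonal node. Then $F_B$, for $B$ over the side $J$, becomes a series $F_J$ as in Lemma \ref{lreal}, with
$$H=\{(-1,0)\}\cup\{(-a/N,-a/N)\;|\;0<a<N\}.$$
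Indeed, if $|J|=1$, the exponent of the small variable is $\eta$, and each coefficient is a finite sum. If $|J|=2$, the exponents of the two small variables are $\alpha$ and $\eta-\alpha+a/N$, which are bounded below. Agreement at the diagonal nodes is the compatibility required in that lemma. We thus obtain a local set $\{a_1,a_2,a_3\}$.

Let $b$ be the product of $a_1$ and $a_2$ belonging to the exponent $(-1,0)$ in (\ref{eprod}). The only term of $F_{\{3\}}$ or $F_{\{1,2\}}$ which contributes to it is the term $g$ of $F_{\{3\}}$. Therefore
$$b(y,\bar y)\,a_3(z,\bar z)w=y,\qquad a_3(z,\bar z)\,b(y,\bar y)w=0.$$
By Lemma \ref{lind}, for a local pair these two series would vanish together. So $b$ and $a_3$ are not local. The remaining assertions follow from the definition of a closed subspace and Lemma \ref{ldong}. \eop

\end{document}
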